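\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\df}[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact Solvability of Gravitational Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In gravitational allocation, space flows along the Newtonian field of Poisson stars that are held fixed. We release the stars: each follows the field of the others, and stars that collide merge. This system turns out to be exactly solvable. On any closed manifold of dimension $d\ge2$, if the stars start at independent uniform points, then the mergers have exactly the law of a mean-field coalescent, and at every time the cluster positions are again independent and uniform. No dilute limit is needed. In $\R^d$, $d\ge3$, we construct an evolution of the Poisson process whose clusters at time $t$ form a Poisson process of intensity $e^{-t}$ with independent Borel masses. This is the mass distribution predicted by the Press--Schechter theory. If the velocity of a cluster is the total force on it, the clusters are distributed as the components of an Erd\H{o}s--R\'enyi graph, with a phase transition at $t=\frac12$. An exact solution of this kind was previously known in dimension one.

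We deduce that gravitational allocation stays fair when the stars move, and that mutual attraction between red and blue stars gives a matching whose length is of optimal order. We also prove that the electrostatic matching proposed by Holden, Peres and Zhai is almost surely well defined and perfect.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The main results}

Fix $d\ge3$ and place a unit mass, called a \df{star}, at each point of a Poisson process $\CZ$ of intensity one in $\R^d$. Write $\kappa_d$ for the volume of the unit ball. The \df{gravitational force} exerted at $x$ by a locally finite measure $\mu$ is
$$
F(x\,|\,\mu):=\lim_{R\to\infty}\int_{0<|y-x|<R}g(y-x)\,d\mu(y),\qquad g(y):=\frac{y}{d\kappa_d|y|^d}.
$$
In \df{gravitational allocation}, each point of space follows the flow $\dot x=F(x\,|\,\CZ)$ until it falls into a star. Chatterjee, Peled, Peres and Romik introduced this rule in \cite{CPPR1}, following work on random analytic functions \cite{ST,NSV}, and they found the large deviations of its cells in \cite{CPPR2}. (Their force is $d\kappa_d$ times ours.) Their analysis rests on two exact identities. Every star receives volume $1$, and the part of that volume which is still in flight at time $t$ is $e^{-t}$.

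In that model the stars exert gravity but do not feel it. Here the stars follow the flow as well, and stick together when they collide. The result is a deterministic many-body system with singular, long-range forces. We show that it has an exact solution, of which the two identities are special cases.

Let $\theta\in\{0,1\}$. A \df{$\theta$-evolution} of $\CZ$ on $[0,T)$ is a family of locally absolutely continuous paths $(X_z)_{z\in\CZ}$, with $X_z(0)=z$, that has the following properties.
\begin{enumerate}
\item[(I)] For $t<T$, only finitely many paths visit any bounded set during $[0,t]$.
\item[(II)] Two paths that meet coincide from then on.
\item[(III)] Put $\mu_t:=\sum_z\delta_{X_z(t)}$ and $m_z(t):=\mu_t(\{X_z(t)\})$. Then
\begin{equation}\label{eq:motion}
\dot X_z(t)=m_z(t)^\theta\,F(X_z(t)\,|\,\mu_t)\qquad\text{for almost every }t.
\end{equation}
\end{enumerate}
The atoms of $\mu_t$ are the \df{clusters} at time $t$. For $\theta=0$, equation \eqref{eq:motion} is the flow that defines gravitational allocation. For $\theta=1$, the velocity of a cluster is the total force acting on it.

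The Borel distribution with parameter $\lambda\in[0,1]$ gives $m\in\N=\{1,2,\ldots\}$ the probability $\beta_\lambda(m):=(\lambda m)^{m-1}e^{-\lambda m}/m!$. Define
$$
T_0:=\infty,\quad c^0_m(t):=e^{-t}\beta_{1-e^{-t}}(m),\qquad\qquad
T_1:=\tfrac12,\quad c^1_m(t):=\frac{\beta_{2t}(m)}{m}.
$$

\begin{theorem}\label{thm:poisson}
Let $d\ge3$ and $\theta\in\{0,1\}$. There is a random $\theta$-evolution of $\CZ$ on $[0,T_\theta)$, with isometry-invariant law, such that for every $t<T_\theta$ the pairs (position, mass) of the clusters at time $t$ form a Poisson process on $\R^d\times\N$ with intensity $c^\theta_m(t)\,dx$.
\end{theorem}

Thus gravity changes the masses of the clusters but creates no correlation between their positions. The numbers $c_m^\theta(t)$ do not depend on $d$. They solve Smoluchowski's coagulation equation with the kernel $m+m'$ for $\theta=0$ and $2mm'$ for $\theta=1$; see \cite{Al}.

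Theorem~\ref{thm:poisson} comes from an identity for finitely many stars, which is our main result. Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ and volume $1$, for instance a flat torus or a round sphere. Let $G$ be its Green function, so that $-\Delta_xG(x,y)=\delta_y-1$. The pull on $x$ of a unit mass at $y$ is $\Gamma(x,y):=\nabla_xG(x,y)$. Fix arbitrary numbers $a(A,A')\ge0$, indexed by ordered pairs of disjoint nonempty subsets of $[n]=\{1,\ldots,n\}$. The state at time $t$ consists of a partition $\Pi_t$ of $[n]$ into clusters and a position $x_A\in M$ for each cluster $A$. We start from singletons, and the clusters move according to
\begin{equation}\label{eq:finite}
\dot x_A=\sum_{A'\in\Pi_t\setminus\{A\}}a(A,A')\,\Gamma(x_A,x_{A'}).
\end{equation}
Two clusters \df{interact} if $a(A,A')\ne0$ or $a(A',A)\neq0$. Interacting clusters merge when they meet, and other clusters ignore each other. We call the motion \df{regular} if, whenever the solution of \eqref{eq:finite} ceases to exist, all positions converge and exactly one interacting pair has a common limit. We then merge that pair and continue. A regular motion is defined for all time and is determined by the initial positions.

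\begin{theorem}\label{thm:main}
Let the initial positions be independent and uniform on $M$. Then the motion is almost surely regular, and the following hold.
\begin{enumerate}
\item[(a)] $(\Pi_t)_{t\ge0}$ is the Markov chain in which each pair of clusters $A,A'$ merges at rate $a(A,A')+a(A',A)$.
\item[(b)] For every $t$, conditionally on $(\Pi_s)_{s\le t}$, the positions of the clusters at time $t$ are independent and uniform on $M$.
\end{enumerate}
\end{theorem}

To recover gravitational allocation, take $n$ stars and one further particle that is attracted by each of them, and set all other coefficients to zero. The theorem says that the star which the particle hits is uniform, that the hitting time is exponential, and that these are independent of each other and of the positions of the stars. These are the two identities above.

Since $a$ is arbitrary, every mean-field (Marcus--Lushnikov) coalescent arises exactly from a deterministic motion on $M$. The choice $a(A,A')=|A'|$ gives the additive coalescent. The choice $a(A,A')=|A||A'|/n$ corresponds to $\theta=1$. For it, $(\Pi_t)$ is distributed as the process of components of the random graph on $[n]$ whose edges appear independently at rate $2/n$. By \cite{ER}, the largest cluster has mass of order $\log n$ for $0<t<\frac12$ and of order $n$ for $t>\frac12$. So this gravitational collapse is exactly the Erd\H{o}s--R\'enyi phase transition, in every dimension $d\ge2$.

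The closest earlier result is due to Bertoin \cite{B}. He proved that self-attracting Poisson clouds on an expanding line remain Poisson, with intensities that solve a Smoluchowski equation. On the line the particles are ordered and the attraction does not depend on distance. In higher dimensions, Smoluchowski's equation has been derived for Brownian particles in a dilute limit \cite{LN,HR}. We know of no earlier derivation from particle motion in dimension $d\ge2$ that is exact at a fixed density. The rate in (a) is the flux that Langevin \cite{La} computed for an isolated pair of ions. The theorem says that the other $n-2$ bodies give no correction to it.

The Borel law was proposed for gravitational clustering from Poisson initial data by Epstein \cite{E}, as a version of the heuristic theory of Press and Schechter \cite{PS}. Sheth and Pitman \cite{SP} related it to the additive coalescent. The next theorem gives the Press--Schechter law in its usual continuous form. It also shows that a cluster of mass $m$ is typically drawn from a distance of order $m^{1/d}$, the smallest possible order. A subscript $*$ refers to a typical star, as defined in Section~\ref{sec:notation}.

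\begin{theorem}\label{thm:size}
In the evolution constructed for Theorem~\ref{thm:poisson} with $\theta=0$, the variable $e^{-2t}m_*(t)$ converges in law, as $t\to\infty$, to the square of a standard Gaussian. Moreover, there are $C,c>0$ such that for $t\ge C$,
$$
c\,e^{2t/d}\le\E|X_*(t)-X_*(0)|\le C\,e^{2t/d}.
$$
\end{theorem}

We now return to allocation. Let $n$ independent uniform stars on $M$ move with $a(A,A')=|A'|$, and denote their paths by $X_1,\ldots,X_n$. Let each point of $M$ follow $\dot x=\sum_j\Gamma(x,X_j(t))$ until it hits a star, and stay with that star afterwards. The \df{cell} of a cluster $A\in\Pi_t$ is the set of initial points that have joined $A$ by time $t$. Cells grow with time, and they merge when their clusters do.

\begin{theorem}\label{thm:fair}
For every $t$, almost surely, the cell of each $A\in\Pi_t$ has volume exactly $\frac{|A|}{n}(1-e^{-nt})$.
\end{theorem}

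Our last result concerns matching. Take $n$ red and $n$ blue stars, independent and uniform on $M$. Holden, Peres and Zhai \cite{HPZ} proposed a dynamic version of gravitational allocation on the sphere, in which opposite colors attract, equal colors repel, and colliding pairs are matched and removed. They suggested that this produces a matching, and asked for its average length. We allow the repulsion to have strength $s\in\{0,1\}$. That is, $a(\{i\},\{j\})$ equals $1$ for opposite colors and $-s$ for equal colors, and all other coefficients vanish. Their model is the case $s=1$.

\begin{theorem}\label{thm:matching}
(a) For $s=0$ the motion is almost surely regular and yields a perfect red--blue matching in finite time. The average distance $D_n$ between the initial positions of partners satisfies, for $n\ge2$,
$$
\E D_n\le C(M)\begin{cases}\sqrt{(\log n)/n}&d=2,\\ n^{-1/d}&d\ge3.\end{cases}
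$$
(b) For $s=1$ the motion is also almost surely regular and yields a perfect red--blue matching in finite time.
\end{theorem}

The bounds in (a) have the order of the shortest matching: the nearest-neighbor distance for $d\ge3$, and the rate of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} for $d=2$.

We note three limits of these results. We do not estimate $D_n$ for $s=1$, so that part of the question in \cite{HPZ} remains open. The evolution in Theorem~\ref{thm:poisson} is built from a subsequential limit of periodic ones, and we do not prove that it is unique or that it is a function of $\CZ$. Finally, the motion is of first order, as in gravitational allocation, and we make no claim about stars with inertia.

\subsection{Sketch of the proofs}

\subsubsection*{Finitely many stars}
We regard $k$ clusters as one point moving in $M^k$. Away from collisions its velocity field has constant divergence $\Lambda$, the sum of all the coefficients. The flow therefore multiplies volume by $e^{\Lambda t}$. This is the argument of \cite{ST,CPPR1} for the fairness of gravitational allocation, applied in configuration space.

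{\bf The past:} The key step is to show that almost every configuration can be run backwards forever. In reversed time the forces are repulsive, so two nearby clusters can be pushed together only by the others. The flux which the others drive into the $\eps$-neighborhood of a diagonal is $O(\eps^{d-1})$. (Flux bounds are a classical way to show that a flow avoids a small set; see \cite{Ai}.) It follows that the configurations which survive to time $t$ are spread over all of $M^k$, with constant density $e^{-\Lambda t}$.

{\bf The collision:} The velocity field is integrable, so almost every trajectory has finite length and an endpoint. An integration by parts gives the law of the endpoint, which is a mixture of the uniform measures on the diagonals. This rules out multiple collisions, and shows that the $k-1$ remaining clusters start afresh from the uniform law. If some forces are repulsive, the exact formula becomes an upper bound. That bound suffices for Theorem~\ref{thm:matching}(b).

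\subsubsection*{Infinitely many stars}
We run the motion on a large torus. By Theorem~\ref{thm:main}, the force on a cluster at a fixed time is a sum of conditionally independent terms. Hence very close and very distant clusters contribute little to it, uniformly in the size of the torus. This gives tightness and lets us pass to the limit in \eqref{eq:motion}. A second use of the flux bound shows that limiting paths cannot touch and then separate.

\subsection{Proofs of Theorems~\ref{thm:fair} and \ref{thm:matching}(a)}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Add two independent uniform test particles, labeled $n+1$ and $n+2$, and put $a(A,A'):=|A'\cap[n]|$. The test particles affect neither the stars nor each other. By Theorem~\ref{thm:main}(a), clusters of stars merge as before, and a free test particle joins a cluster at a rate equal to the number of stars in it. This chain can also be realized as follows. Each test particle, independently of everything else, waits an exponential time of rate $n$ and then joins a uniformly chosen star.

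Fix $A\subseteq[n]$ and put $p:=\frac{|A|}{n}(1-e^{-nt})$. Let $E$ be the event that $A$ is a cluster of stars at time $t$, and on $E$ let $V$ be the volume of its cell. Given the stars, the two test particles start in this cell independently, each with probability $V$. Comparing with the second description, we get
$$
\E[V1_E]=p\,\P(E),\qquad \E[V^21_E]=p^2\,\P(E).
$$
Hence $\E[(V-p)^21_E]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(a)]
By Theorem~\ref{thm:main}, the number of unmatched red stars jumps from $k$ to $k-1$ at rate $2k^2$. Given that it equals $k$ at time $t$, the $2k$ unmatched stars are independent and uniform. Each of them then has mean speed
$$
f_k:=\E\Big|\sum_{j=1}^k\Gamma(U_0,U_j)\Big|,
$$
where the $U_j$ are independent and uniform on $M$. The initial distance between partners is at most the sum of the lengths of their paths. Therefore
$$
n\,\E D_n\le\sum_{k=1}^n\frac1{2k^2}\cdot2kf_k=\sum_{k=1}^n\frac{f_k}{k},
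$$
and the claim follows from Corollary~\ref{cor:manifold} below. (A sum of the same form appears in the analysis of online matching in \cite{HPZ}.)
\end{proof}

\section{Notation and background}\label{sec:notation}

The letters $C$ and $c$ denote positive constants whose values may vary. They depend only on $d$, or on $M$, unless we indicate otherwise.

Let $r(x,y)$ be the Riemannian distance on $M$. We use the following standard properties of the Green function, which come from its parametrix construction \cite[Chapter 4]{Au}. The field $\Gamma$ is smooth off the diagonal, and
\begin{equation}\label{eq:asym}
|\Gamma(x,y)|\le Cr^{1-d},\qquad \Gamma(x,y)=-\frac{\nabla_xr}{d\kappa_d\,r^{d-1}}+o(r^{1-d})\quad\text{uniformly as }r\to0 .
\end{equation}
For every smooth $\varphi:M\to\R$,
\begin{equation}\label{eq:gauss}
\int_M\Gamma(x,y)\cdot\nabla\varphi(x)\,dx=\varphi(y)-\int_M\varphi .
\end{equation}
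In particular $\mathrm{div}_x\Gamma(x,y)=1$ for $x\ne y$. Also $\int_M\Gamma(x,y)\,dy=0$ for every $x$.

We use Liouville's theorem in the following form. If a smooth vector field on an open subset of a manifold has constant divergence $\Lambda$, then its time-$t$ flow is a diffeomorphism from its domain onto its image, and it multiplies volume by $e^{\Lambda t}$.

Consider a translation-invariant family of paths whose starting points have intensity one. A \df{mark} $Y_z$ is a measurable function of the family as seen from $z$. The mark $Y_*$ of a \df{typical star} is defined by Campbell's formula \cite[Chapter 9]{LP},
\begin{equation}\label{eq:campbell}
\E\sum_zf(z,Y_z)=\int_{\R^d}\E f(x,Y_*)\,dx\qquad(f\ge0).
\end{equation}
The displacement $X_z(t)-z$ is itself a mark. Hence, for nonnegative $f$ and $Y$,
\begin{equation}\label{eq:campbell2}
\E\sum_zf(X_z(t))\,Y_z=\E Y_*\int_{\R^d}f .
\end{equation}

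Finally, we record two facts about the additive and multiplicative coalescents.

\begin{lemma}\label{lem:coal}
Let $\theta\in\{0,1\}$. Let $(\Pi_t)$ be the Markov chain on partitions of $[n]$, started from singletons, in which $A$ and $A'$ merge at rate $(|A|^\theta|A'|+|A||A'|^\theta)/n$. Let $m_j(t)$ be the size of the cluster containing $j$, and put
$$
S_t:=\frac1n\sum_{A\in\Pi_t}|A|^2=\frac1n\sum_{j=1}^nm_j(t)\ge1 .
$$
Then for $t<T_\theta$:\\
(i) For each $m$, $\frac1n\#\{A\in\Pi_t:|A|=m\}\to c_m^\theta(t)$ in probability as $n\to\infty$.\\
(ii) $\sup_n\E[m_1(t)^{2\theta}S_t]<\infty$. If $\theta=0$ then $\E S_t\le e^{2t}$.
\end{lemma}
\begin{proof}
Part (i) is the classical law of large numbers for these chains; see \cite{Al,No}. For (ii) with $\theta=0$, a merger of $A$ and $A'$ increases $S$ by $2|A||A'|/n$. The drift of $S$ is therefore at most $2n^{-2}\sum_{A,A'}|A|^2|A'|=2S$. For $\theta=1$, the variable $m_1(t)$ is the size of a component in a random graph with edge probability at most $2t/n$. It is dominated by the total progeny of a branching process with $\mathrm{Bin}(n,2t/n)$ offspring. Since $2t<1$, its third moment is bounded in $n$. H\"older's inequality and exchangeability give $\E[m_1(t)^2S_t]\le\E m_1(t)^3$.
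\end{proof}

By Fatou's lemma, it follows that $\sum_mm^2c^\theta_m(t)<\infty$ for $t<T_\theta$.

\section{Moment estimates}

A close star exerts a force of infinite variance, so we treat close and distant stars separately.

\begin{lemma}\label{lem:split}
Let $U_1,U_2,\ldots$ be independent and identically distributed, and let $h=h_1+h_2$ be a vector-valued function with $\E h(U_1)=0$. For any finite sequence $b_j\ge0$,
$$
\E\Big|\sum_jb_jh(U_j)\Big|\le2\,\E|h_1(U_1)|\sum_jb_j+\Big(\E|h_2(U_1)|^2\sum_jb_j^2\Big)^{1/2}.
$$
\end{lemma}
\begin{proof}
Subtract from $h_1$ and $h_2$ their means, which sum to zero. Bound the first part by the triangle inequality and the second by its variance.
\end{proof}

\begin{corollary}\label{cor:manifold}
We have $f_k\le Ck^{1-1/d}$ if $d\ge3$, and $f_k\le C\sqrt{k\log(2k)}$ if $d=2$.
\end{corollary}
\begin{proof}
Condition on $U_0$ and split $h=\Gamma(U_0,\cdot)$ at distance $\rho=k^{-1/d}$. By \eqref{eq:asym}, the inner part has $\E|h_1|\le C\rho$. The outer part has $\E|h_2|^2\le C\rho^{2-d}$ if $d\ge3$, and $\E|h_2|^2\le C\log(2/\rho)$ if $d=2$.
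\end{proof}

Now let $d\ge3$, $L:=n^{1/d}$ and $Q:=[-L/2,L/2]^d$. On the unit torus, $\Gamma(x,y)=K_1(y-x)$ for an odd periodic field $K_1$, and $K_1-g$ is bounded on $[-\frac12,\frac12]^d$. The force on the torus $\R^d/L\Z^d$ is given by $K(y):=L^{1-d}K_1(y/L)$. It satisfies
\begin{equation}\label{eq:torus}
|K(y)-g(y)|\le CL^{1-d},\qquad |K(y)|\le C|y|^{1-d}\qquad(y\in Q\setminus\{0\}).
\end{equation}
For $R\ge2$, let $\chi_R$ be the continuous function that equals $1$ on $[2/R,R]$, vanishes outside $[1/R,2R]$, and is linear on the two remaining intervals. Define the \df{truncated force} by
$$
g_R(y):=\chi_R(|y|)g(y),\qquad F_R(x\,|\,\mu):=\int g_R(y-x)\,d\mu(y).
$$

\begin{corollary}\label{cor:torus}
Let the $U_j$ be independent and uniform on $Q$. Suppose that $b_j\ge0$, $\sum b_j\le n$ and $\sum b_j^2\le nS$, where $S\ge1$. Then
\begin{equation}\label{eq:full}
\E\Big|\sum_jb_jK(U_j)\Big|\le CS^{1/d}.
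\end{equation}
If $2\le R\le L/4$, then also
\begin{equation}\label{eq:trunc}
\E\Big|\sum_jb_jg_R(U_j)\Big|^2\le C(R)S,\qquad \E\Big|\sum_jb_j(K-g_R)(U_j)\Big|\le C\sqrt{S/R}.
\end{equation}
\end{corollary}
\begin{proof}
All the summands have mean zero, since $K$ and $g_R$ are odd. Splitting $K$ at radius $\rho$ gives the bound $C(\rho+S^{1/2}\rho^{1-d/2})$, and $\rho=S^{1/d}$ gives \eqref{eq:full}. The first bound in \eqref{eq:trunc} is a variance computation. For the second, split $K-g_R$ at radius $2/R$. By \eqref{eq:torus}, $\int_Q|h_1|\le C/R$ and $\int_Q|h_2|^2\le C(L^{2-d}+R^{2-d})\le C/R$.
\end{proof}

\section{The first collision}\label{sec:first}

Fix $k\ge2$ and real numbers $a_{ij}$ for distinct $i,j\in[k]$. In this section constants may depend on these data. Put
$$
\lambda_{ij}:=a_{ij}+a_{ji},\qquad\Lambda:=\sum_{i<j}\lambda_{ij}.
$$
Call a pair $\{i,j\}$ \df{active} if $a_{ij}\ne0$ or $a_{ji}\ne0$. We assume that $\Lambda>0$ and that $\lambda_{ij}\ne0$ for every active pair.

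Let $D_{ij}:=\{x\in M^k:x_i=x_j\}$. Let $\sigma_{ij}$ be the uniform measure on $D_{ij}$, under which the coordinates other than $x_i$ are independent and uniform. Note that $\sigma_{ij}$ gives no mass to any other diagonal. Let $\Omega\subseteq M^k$ be the complement of the diagonals of the active pairs. On $\Omega$ define the vector field $v$ by
$$
v_i(x):=\sum_{j\ne i}a_{ij}\Gamma(x_i,x_j).
$$
It is smooth and integrable, and $\mathrm{div}\,v=\Lambda$. For $x\in\Omega$ let $x(t)$, $-\tau^-<t<\tau$, be the maximal solution of $\dot x=v(x)$ in $\Omega$ with $x(0)=x$. Probabilities refer to a uniform initial point, and unmarked integrals are over $M^k$.

\subsection{Two preliminary estimates}

The time-$t$ flow maps $\{\tau>t\}$ onto $\{\tau^->t\}$. By Liouville's theorem, for $t\ge0$ and measurable $f\ge0$,
\begin{equation}\label{eq:liouville}
\E[f(x(t));\tau>t]=e^{-\Lambda t}\int_{\{\tau^->t\}}f,\qquad
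\E[f(x(-t));\tau^->t]\le e^{\Lambda t}\int f .
\end{equation}

\begin{lemma}\label{lem:end}
Almost surely $\tau<\infty$, the forward trajectory has finite length, and the limit $x(\tau):=\lim_{t\uparrow\tau}x(t)$ lies on the diagonal of an active pair.
\end{lemma}
\begin{proof}
By \eqref{eq:liouville}, $\P(\tau>t)\le e^{-\Lambda t}$ and $\E\int_0^\tau|v(x(t))|\,dt\le\Lambda^{-1}\int|v|<\infty$. So the limit exists. It is not in $\Omega$, because the solution is maximal.
\end{proof}

Write $r_{ij}:=r(x_i,x_j)$. The next lemma separates the mutual force of a close pair from the effect of the other particles.

\begin{lemma}\label{lem:radial}
There is $\eps_0>0$ such that for every active pair, on $\Omega\cap\{r_{ij}<2\eps_0\}$,
$$
v\cdot\nabla r_{ij}=-\lambda_{ij}\,u_{ij}\,r_{ij}^{1-d}+w_{ij},
$$
where $c\le u_{ij}\le C$ and $\int_{\{r_{ij}<2\eps\}}|w_{ij}|\le C\eps^d$ for all $\eps\le\eps_0$.
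\end{lemma}
\begin{proof}
By \eqref{eq:asym}, the terms with coefficients $a_{ij}$ and $a_{ji}$ contribute
$$
-(\lambda_{ij}+o(1))\,\frac{r_{ij}^{1-d}}{d\kappa_d}
$$
to $v\cdot\nabla r_{ij}$. Since $\lambda_{ij}\neq0$, this has the required form when $r_{ij}$ is small. The remainder satisfies
$$
|w_{ij}|\le C\sum_{l\ne i,j}\big(|\Gamma(x_i,x_l)|+|\Gamma(x_j,x_l)|\big).
$$
The integral of each term over $x_l$ is bounded, uniformly in $x_i$ and $x_j$. The set $\{r_{ij}<2\eps\}$ has volume at most $C\eps^d$.
\end{proof}

\subsection{Attractive forces}

\begin{proposition}\label{prop:exact}
Suppose that $\lambda_{ij}>0$ for every active pair. Then:\\
(i) $\tau$ is exponential with rate $\Lambda$. Given $\tau>t$, the point $x(t)$ is uniform on $M^k$.\\
(ii) $x(\tau)$ is independent of $\tau$ and has law $\sum_{i<j}\frac{\lambda_{ij}}{\Lambda}\sigma_{ij}$.
\end{proposition}
\begin{proof}
We first show that $\tau^-=\infty$ almost surely. Fix $T>0$. If $\tau^-\le T$, the backward trajectory leaves every compact subset of $\Omega$. Hence, for some active pair, the event
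$$
E_{ij}:=\Big\{\tau^-\le T,\ \inf_{0\le t<\tau^-}r_{ij}(x(-t))=0\Big\}
$$
occurs. For $\eps\le\eps_0$ put
$$
Y_\eps:=\frac1\eps\int_0^{\tau^-\wedge T}\big(|w_{ij}|1_{\{r_{ij}<2\eps\}}\big)(x(-t))\,dt .
$$
On $E_{ij}$, for all small $\eps$, the distance $r_{ij}$ decreases from $2\eps$ to $\eps$ along the backward trajectory. While it is below $2\eps$, its derivative in reversed time is at least $-|w_{ij}|$, by Lemma~\ref{lem:radial} and because $\lambda_{ij}>0$. Thus $\liminf_{\eps\to0}Y_\eps\ge1$ on $E_{ij}$. On the other hand, \eqref{eq:liouville} and Lemma~\ref{lem:radial} give
$$
\E Y_\eps\le CTe^{\Lambda T}\eps^{d-1}.
$$
Since $d\ge2$, Fatou's lemma shows that $\P(E_{ij})=0$.

The first identity in \eqref{eq:liouville} now reads
\begin{equation}\label{eq:qs}
\E[f(x(t));\tau>t]=e^{-\Lambda t}\int f,
\end{equation}
and it extends to all integrable $f$. This proves (i).

For (ii), let $\varphi$ be smooth on $M^k$. Applying \eqref{eq:gauss} in the variable $x_i$ to each term of $v_i$, we obtain
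$$
\int v\cdot\nabla\varphi=\sum_{i\ne j}a_{ij}\Big(\int\varphi\,d\sigma_{ij}-\int\varphi\Big)=\sum_{i<j}\lambda_{ij}\int\varphi\,d\sigma_{ij}-\Lambda\int\varphi .
$$
By Lemma~\ref{lem:end}, Fubini's theorem and \eqref{eq:qs},
\begin{align*}
\E[\varphi(x(\tau));\tau>t]&=\E[\varphi(x(t));\tau>t]+\int_t^\infty\E[(v\cdot\nabla\varphi)(x(s));\tau>s]\,ds\\
&=e^{-\Lambda t}\Big(\int\varphi+\frac1\Lambda\int v\cdot\nabla\varphi\Big)
=e^{-\Lambda t}\sum_{i<j}\frac{\lambda_{ij}}{\Lambda}\int\varphi\,d\sigma_{ij}.\qedhere
\end{align*}
\end{proof}

\subsection{Forces of both signs}

\begin{proposition}\label{prop:signed}
Without any assumption on the signs of the $\lambda_{ij}$, the law $\nu$ of $x(\tau)$ satisfies $\nu\le C\sum_{i<j}\lambda_{ij}^+\sigma_{ij}$.
\end{proposition}
\begin{proof}
Fix an active pair and a smooth function $h\ge0$ on $M^k$. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eps$ the function $\varphi_\eps:=h\,\psi(r_{ij}/\eps)$ is smooth. By \eqref{eq:liouville},
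\begin{equation}\label{eq:onesided}
\int\varphi_\eps\,d\nu-\int\varphi_\eps=\E\int_0^\tau(v\cdot\nabla\varphi_\eps)(x(t))\,dt\le\frac1\Lambda\int(v\cdot\nabla\varphi_\eps)^+ .
\end{equation}
Since $\psi'$ is nonpositive and supported in $[1,2]$, Lemma~\ref{lem:radial} gives
$$
(v\cdot\nabla\varphi_\eps)^+\le1_{\{r_{ij}<2\eps\}}\Big(|v||\nabla h|+C\eps^{-1}h|w_{ij}|+C\lambda_{ij}^+\eps^{-d}h\Big).
$$
Let $\eps\to0$. The integral of the first term tends to zero by dominated convergence, and that of the second is $O(\eps^{d-1})$. The integral of the third has upper limit at most $C\lambda_{ij}^+\int h\,d\sigma_{ij}$, with $C$ independent of $h$. The left side of \eqref{eq:onesided} tends to $\int_{D_{ij}}h\,d\nu$. Hence the restriction of $\nu$ to $D_{ij}$ is at most $C\lambda_{ij}^+\sigma_{ij}$. By Lemma~\ref{lem:end}, $\nu$ is carried by these diagonals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}(b)]
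We show by induction on $n$ that the conclusion holds for almost every initial configuration. The case $n=0$ is trivial. For $n\ge1$ we have $\lambda_{ij}=2$ for opposite colors and $\lambda_{ij}=-2$ for equal colors. Thus
$$
\Lambda=2n^2-2n(n-1)=2n>0 .
$$
By Lemma~\ref{lem:end} and Proposition~\ref{prop:signed}, the first collision occurs in finite time and involves exactly one red star and one blue star. At that time the other $2n-2$ stars have an absolutely continuous law, so the induction hypothesis applies to them.
\end{proof}

\section{Proof of the main theorem}

Let $0=t_0<t_1<\cdots$ be the times of the mergers, and let $\mathcal H_j$ be the $\sigma$-field generated by $(t_i,\Pi_{t_i})_{i\le j}$. We claim that the motion is almost surely regular up to time $t_j$ and that, given $\mathcal H_j$, the cluster positions at time $t_j$ are independent and uniform.

For $j=0$ this is the hypothesis. Assume it for $j$ and condition on $\mathcal H_j$. If no two clusters of $\Pi_{t_j}$ interact, nothing moves again. Otherwise Proposition~\ref{prop:exact} applies to these clusters, with $\lambda_{AA'}=a(A,A')+a(A',A)$. It shows that $t_{j+1}-t_j$ is exponential with rate $\Lambda$. It also shows that exactly one pair collides, and that this pair is $\{A,A'\}$ with probability $\lambda_{AA'}/\Lambda$, independently of the time. Given the time and the pair, the limiting configuration has law $\sigma_{AA'}$. In other words, the positions after the merger are independent and uniform. This proves the claim for $j+1$.

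The holding times and jump probabilities just found are those of the chain in part (a). For part (b), fix $t$ and $j$. On the event $\{t_j\le t<t_{j+1}\}$, the history $(\Pi_s)_{s\le t}$ carries the same information as $\mathcal H_j$. Apply Proposition~\ref{prop:exact}(i) with the time $t-t_j$. It shows that, given $\mathcal H_j$ and this event, the positions at time $t$ are independent and uniform. If no clusters interact after time $t_j$, the same conclusion holds by the claim. \qed

\section{The infinite system}

In this section we prove Theorems~\ref{thm:poisson} and \ref{thm:size}. Fix $d\ge3$ and $\theta\in\{0,1\}$. Throughout, $T$ is an arbitrary time smaller than $T_\theta$.

\subsection{Periodic evolutions}

Place $n$ independent uniform stars on the torus $\R^d/L\Z^d$, where $L^d=n$, and let the clusters move by
$$
\dot x_A=|A|^\theta\sum_{A'\ne A}|A'|\,K(x_{A'}-x_A).
$$
After dividing lengths by $L$, this is \eqref{eq:finite} on the unit torus with $a(A,A')=|A|^\theta|A'|/n$. By Theorem~\ref{thm:main}, the clusters form the chain of Lemma~\ref{lem:coal}, and given $\Pi_t$ their positions are independent and uniform.

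Lift the motion periodically to $\R^d$. This gives a translation-invariant family of paths $(X^n_z)$ whose starting points have intensity one. The paths are absolutely continuous by Lemma~\ref{lem:end}. The marks of a typical star have the same law as those of star $1$ on the torus. Define $\mu^n_t$ and $m^n_z(t)$ as in (III), and put
$$
V^{n,R}_z(t):=m^n_z(t)^\theta\,F_R(X^n_z(t)\,|\,\mu^n_t).
$$
Condition on $\Pi_t$ and on the position of star $1$, and apply Corollary~\ref{cor:torus} to the other clusters, with $S=S_t$. Then use Lemma~\ref{lem:coal}(ii), noting that $m_1(t)$ and $S_t$ increase with $t$. For $t\le T$ and $2\le R\le L/4$ we obtain
\begin{gather}
\E|\dot X^n_*(t)|\le C\,\E[m_1(t)^\theta S_t^{1/d}]\le C(T),\label{eq:speed}\\
\E|V_*^{n,R}(t)|^2\le C(T,R),\qquad\E|\dot X^n_*(t)-V^{n,R}_*(t)|\le C(T)R^{-1/2}.\label{eq:approx}
\end{gather}

We also need to know that near misses are rare. Let $N^{n,\eps}_z$ be the number of stars $z'$ for which there exist $s<t\le T$ with
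$$
|X^n_z(s)-X^n_{z'}(s)|<\eps\qquad\text{and}\qquad|X^n_z(t)-X^n_{z'}(t)|>2\eps .
$$

\begin{lemma}\label{lem:miss}
For $\eps\le1$ and $n\ge C$ we have $\E N_*^{n,\eps}\le C(T)\eps^{d-1}$.
\end{lemma}
\begin{proof}
Let $r_j(t)$ be the distance between stars $1$ and $j$ on the torus. Each counted star forces some $r_j$ to increase from $\eps$ to $2\eps$. Distinct lifts of star $j$ do so during disjoint time intervals. Hence
$$
\eps\,\E N_*^{n,\eps}\le\int_0^T\sum_{j=2}^n\E\big[\dot r_j(t)^+;\ 0<r_j(t)<2\eps\big]\,dt .
$$
Condition on $\Pi_t$, with $1$ and $j$ in different clusters. The event $r_j(t)<2\eps$ has probability $\kappa_d(2\eps)^d/n$. On this event the mutual attraction of the two clusters contributes negatively to $\dot r_j$, since \eqref{eq:torus} gives $K(y)\cdot y>0$ for $0<|y|<2$ and $n\ge C$. Given the two positions, the contribution of the remaining clusters has mean absolute value at most $C(m_1^\theta+m_j^\theta)S_t^{1/d}$, by \eqref{eq:full}. Now sum over $j$, and use exchangeability and Lemma~\ref{lem:coal}(ii).
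\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}

{\bf The limit.} List the lifted stars as $z^n_1,z^n_2,\ldots$ in order of increasing norm, and write $X^n_k$ for the path starting at $z_k^n$. The sequence $(z_k^n)_k$ converges in law to the points of $\CZ$, listed in the same way. For a nonnegative mark $Y$ and $\rho>0$, formula \eqref{eq:campbell} gives
\begin{equation}\label{eq:transfer}
\E\big[Y_{z^n_k};\ |z^n_k|<\rho\big]\le\kappa_d\rho^d\,\E Y_* .
\end{equation}
For any star and $s,t\le T$, the Cauchy--Schwarz inequality gives
$$
|X^n_z(t)-X^n_z(s)|\le\int_0^T|\dot X_z^n-V_z^{n,R}|+|t-s|^{1/2}\Big(\int_0^T|V_z^{n,R}|^2\Big)^{1/2}.
$$
By \eqref{eq:approx} and \eqref{eq:transfer}, each sequence $(X^n_k)_n$ is therefore tight for locally uniform convergence on $[0,T_\theta)$. We pass to a subsequence and use Skorokhod's representation. We may then assume that, almost surely, $X^n_k\to X_k$ locally uniformly for every $k$. The points $z_k:=X_k(0)$ form a Poisson process of intensity one, which we take as $\CZ$.

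Let $f$ be a bounded continuous function on path space that vanishes on paths starting outside some bounded set. Since $|z_k|\to\infty$ and the stars are ordered by norm,
\begin{equation}\label{eq:conv}
\sum_kf(X^n_k)\to\sum_kf(X_k)\qquad\text{almost surely.}
\end{equation}
The laws of such sums determine the law of the family. So the limiting family is translation invariant.

{\bf Property (I).} Length is lower semicontinuous. By \eqref{eq:speed} and Fatou's lemma, the length $\ell$ of the path of a typical star during $[0,T]$ has finite mean. The set of translations that make this path meet a given ball of radius $\rho$ has volume at most $C(\rho)(1+\ell)$. By \eqref{eq:campbell}, the expected number of paths that meet the ball is finite.

{\bf Property (II).} Suppose that $X_k$ meets another path and then separates from it during $[0,T]$. Then for every sufficiently small $\eps$ we have $N^{n,\eps}_{z_k^n}\ge1$ for all large $n$. By Fatou's lemma, \eqref{eq:transfer} and Lemma~\ref{lem:miss}, the probability that this happens with $|z_k|<\rho$ is at most $\liminf_{\eps\to0}C(T)\rho^d\eps^{d-1}=0$.

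{\bf The law at a fixed time.} Fix $t\le T$ and a continuous function $f\ge0$ on $\R^d$ with compact support. By \eqref{eq:campbell2} and the bound on lengths, the stars that have moved farther than $\rho$ contribute at most $C(T)\rho^{-1}\int f$ to the mean of $\int f\,d\mu^n_t$. The same holds for $\mu_t$. After a continuous cutoff in the displacement, \eqref{eq:conv} applies to the other stars. Hence $\mu^n_t\to\mu_t$ vaguely, in probability.

For large $n$, Theorem~\ref{thm:main}(b) gives
$$
\E\exp\Big(-\int f\,d\mu^n_t\Big)=\E\prod_{A\in\Pi_t}\Big(1-\frac1n\int_{\R^d}\big(1-e^{-|A|f(x)}\big)\,dx\Big).
$$
The integrals on the right are bounded by the volume of the support of $f$, and at most $n/m$ clusters have mass greater than $m$. So Lemma~\ref{lem:coal}(i) implies that
$$
\E\exp\Big(-\int f\,d\mu_t\Big)=\exp\Big(-\sum_{m\ge1}c^\theta_m(t)\int_{\R^d}\big(1-e^{-mf(x)}\big)\,dx\Big).
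$$
Thus $\mu_t$ has the law of $\sum m\,\delta_x$, where $(x,m)$ runs over a Poisson process of intensity $c_m^\theta(t)\,dx$. The positions in that process are distinct, so the clusters have the law stated in the theorem.

{\bf Property (III).} Write $m_k$ for $m_{z_k}$, and similarly for other marks. We first check that $m^n_k(t)\to m_k(t)$ in probability for fixed $t$. Put $\phi_\eps(y):=(1-|y|/\eps)^+$. By the previous step,
$$
\int\phi_\eps(y-X^n_k(t))\,d\mu_t^n(y)\to\int\phi_\eps(y-X_k(t))\,d\mu_t(y)\qquad\text{in probability.}
$$
The right side equals $m_k(t)$ once $\eps$ is small enough. The left side equals $m^n_k(t)$ unless another cluster is within distance $\eps$. For a typical star this has probability at most $\kappa_d\eps^d$, by Theorem~\ref{thm:main}(b). The convergence of the masses now follows from \eqref{eq:transfer}.

Since $g_R$ is continuous with compact support, it follows that for each $t$,
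$$
V_k^{n,R}(t)\to V^R_k(t):=m_k(t)^\theta F_R(X_k(t)\,|\,\mu_t)\qquad\text{in probability.}
$$
By \eqref{eq:approx} and \eqref{eq:transfer}, the functions $V_k^{n,R}1_{\{|z^n_k|<\rho\}}$ are bounded in $L^2(\P\times dt)$ on $[0,T]$. They therefore converge in $L^1(\P\times dt)$. Hence $X^n_k-\int_0^{\cdot}V_k^{n,R}$ converges in probability, uniformly on $[0,T]$. Let $\mathrm{TV}$ denote total variation on $[0,T]$, which is lower semicontinuous. The second bound in \eqref{eq:approx} gives
$$
\E\Big[\mathrm{TV}\Big(X_k-\int_0^{\cdot}V^R_k\Big);\ |z_k|<\rho\Big]\le C(T)\rho^dR^{-1/2}.
$$
This is summable along $R=4^j$. So $X_k$ is almost surely a limit in total variation of absolutely continuous paths. It is therefore absolutely continuous, and $V_k^{4^j}(t)\to\dot X_k(t)$ for almost every $t$.

It remains to identify this limit. For fixed $t$ and $x$, the integrals
$$
\int_{1\le|y-x|<R}g(y-x)\,d\mu_t(y)
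$$
form a martingale in $R$, with variance at most $\sum_mm^2c_m^\theta(t)\int_{|y|\ge1}|g|^2$. This is finite because $d\ge3$. Hence $F(x\,|\,\mu_t)$ exists almost surely. By the Mecke formula \cite[Theorem 4.1]{LP}, the other clusters as seen from a cluster have the law of the original Poisson process. So almost surely $F(x\,|\,\mu_t)$ exists at every atom $x$ of $\mu_t$. For large $R$,
$$
F_R(x\,|\,\mu_t)=\frac1R\int_R^{2R}\int_{0<|y-x|<s}g(y-x)\,d\mu_t(y)\,ds,
$$
and this tends to $F(x\,|\,\mu_t)$. Fubini's theorem now gives \eqref{eq:motion}.

Finally, apply an independent uniformly distributed orthogonal transformation to the whole family. This preserves all the properties proved above and makes the law isometry invariant. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

Put $\lambda:=1-e^{-t}$. By \eqref{eq:campbell2} and Theorem~\ref{thm:poisson},
\begin{equation}\label{eq:sizebias}
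\P(m_*(t)=m)=m\,c^0_m(t)=\frac{e^{-t}}{\lambda}\,\big(\lambda e^{1-\lambda}\big)^m\,\frac{m^me^{-m}}{m!}.
\end{equation}
We have $\log(\lambda e^{1-\lambda})=-\frac12e^{-2t}+O(e^{-3t})$. By Stirling's formula, for $x>0$,
$$
e^{2t}\,\P\big(m_*(t)=\lceil e^{2t}x\rceil\big)\to\frac{e^{-x/2}}{\sqrt{2\pi x}} .
$$
The limit is the density of the square of a standard Gaussian, so the first claim follows from Scheff\'e's lemma.

Let $\Delta:=\E|X_*(t)-X_*(0)|$. By \eqref{eq:speed}, Lemma~\ref{lem:coal}(ii), Jensen's inequality and Fatou's lemma,
$$
\Delta\le C\int_0^te^{2s/d}\,ds\le Ce^{2t/d}.
$$

For the lower bound, call a star \df{far} if its displacement at time $t$ exceeds $10\Delta$. A typical star is far with probability at most $\frac1{10}$. The left side of \eqref{eq:campbell2} does not change when $Y_z$ is replaced by its average over the cluster of $z$. So the fraction of far stars in the cluster of a typical star also has mean at most $\frac1{10}$, and it exceeds $\frac12$ with probability at most $\frac15$. Next, \eqref{eq:sizebias} is at most $Ce^{-t}m^{-1/2}$ for $t\ge1$. Thus $\P(m_*(t)\le c_0e^{2t})\le\frac1{10}$ for a small constant $c_0>0$.

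With probability at least $\frac35$, none of these three events occurs. In that case at least $\frac12c_0e^{2t}$ stars start within distance $20\Delta$ of the typical star. The expected number of stars within that distance, counting the star itself, is $1+\kappa_d(20\Delta)^d$. Therefore
$$
1+\kappa_d(20\Delta)^d\ge\tfrac3{10}\,c_0e^{2t},
$$
which gives $\Delta\ge ce^{2t/d}$ for $t\ge C$. \qed

\end{document}
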